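\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Binding by bending in soft quantum waveguides\\ of an arbitrary profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators in $\R^d$, $d\ge2$, with an attractive potential channel of a fixed profile, built without twisting along an infinite curve. We prove that every bend pushes the spectral threshold strictly below that of the straight channel. No assumption is made on the depth, width or symmetry of the profile, nor on the behaviour of the curve at infinity. In particular, every bent and asymptotically straight channel has a bound state, which answers a question of Exner. In the plane the result extends to sign-changing and biased profiles. For $d\ge3$ we show by a counterexample that the sign condition cannot be dropped.
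\end{abstract}

\noindent{\it Keywords}: soft waveguides, Schr\"odinger operators, Birman-Schwinger principle, curvature-induced bound states

\section{Introduction}

A quantum particle guided along a curve can be trapped by the bends of that curve. For tubes with Dirichlet walls the effect is universal: any bent, untwisted and asymptotically straight tube has an eigenvalue below the continuum, whatever its cross section and dimension \cite{ES89,GJ92,CDFK05}. A similar result holds for an attractive $\delta$ interaction supported by a planar curve \cite{EI01}; the book \cite{EK15} surveys both models.

In a \emph{soft waveguide} the particle is confined by a regular potential channel. For planar guides Exner \cite{Ex20} proved that a bound state exists if a certain fourfold integral is positive, and deduced that sufficiently deep and narrow channels bind. He asked whether \emph{all} bent soft waveguides do. A criterion of the same kind in three dimensions was obtained in \cite{Ex22}.

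Partial answers in the plane were found variationally. Kondej, Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z} \cite{KKK21} treated a circular arc continued by two halflines. The most general result known to us is due to Exner and Vugalter \cite[Thm.~2.4]{EV24}. Their curve is straight outside a compact set, and its curvature has finitely many intervals of monotonicity and constant sign. They allow sign-changing profiles, but require either that the profile is mirror symmetric, or that the curve bounds a convex region. In the latter case a potential bias between the two sides is also admitted.

In this paper we answer the question affirmatively. Our main result, Theorem~\ref{thm:main}, says that for an attractive profile \emph{any} deviation from a straight line lowers the spectral threshold, in any dimension. Asymptotic straightness is needed only to conclude that the new spectrum is discrete. Theorem~\ref{thm:plane} gives the same conclusion in the plane for sign-changing and biased profiles, without symmetry or convexity. Theorem~\ref{thm:counter} shows that it fails for some sign-changing profiles whenever $d\ge3$.

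The difficulty is that the transverse ground state has tails outside the channel, where the normal planes of the curve intersect. We avoid describing these intersections. Instead we extend the ground state to a supersolution on the whole space, slide it along the curve, and take the pointwise maximum over all positions. The energy of this maximum is estimated by the mechanism behind the strong subadditivity of capacity \cite{Ch54}. The resulting bound may be viewed as an energy analogue of the Hotelling-Naiman inequality for volumes of self-overlapping tubes \cite{Ho39,Na86}. The planar theorem rests on a weighted version of the inequality of Sz.-Nagy and Hartman for parallel curves \cite{SN59,Ha64}. In both cases we first show that the threshold is approached by trial functions converging to the transverse ground state, and then that this limit is not a solution. This scheme goes back to Goldstone and Jaffe \cite{GJ92}.

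The paper is organized as follows. Section~\ref{s:problem} lists the assumptions and Section~\ref{s:ess} locates the essential spectrum. Sections~\ref{s:BS} and~\ref{s:straight} prepare the tools for the main theorem, which is proved in Section~\ref{s:main}. Sign-changing profiles are discussed in Sections~\ref{s:plane} and~\ref{s:counter}. We close with remarks on what is left open.

\section{Statement of the problem}\label{s:problem}

Let $d\ge2$ and $n:=d-1$. Let $\Gamma:\R\to\R^d$ be a curve parametrized by its arc length $s$, with the tangent $T=\dot\Gamma$. We assume that
\begin{enumerate}[(a)]
\item $T$ is Lipschitz continuous.
\end{enumerate}
Solving the linear equations $\dot N_j=-(N_j\cdot\dot T)T$ we complete $T$ to an orthonormal frame $T,N_1,\dots,N_n$ satisfying
$$
\dot N_j=\gamma_jT,\qquad \dot T=-\sum_j\gamma_jN_j,\qquad \gamma=(\gamma_1,\dots,\gamma_n)\in L^\infty(\R;\R^n).
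$$
This is the relatively parallel, or Tang, frame \cite{Bi75,CDFK05}; using it means that the channel is not twisted. For $d=2$ we take the left normal $N=(-\dot\Gamma_2,\dot\Gamma_1)$, so that $\gamma$ is the signed curvature of \cite{Ex20}. The curve is \emph{straight} if $\gamma=0$ a.e. For $u\in\R^n$ we put
$$
x(s,u):=\Gamma(s)+\sum_ju_jN_j(s),\qquad J(s,u):=1+u\cdot\gamma(s).
$$
Then $\partial_sx=JT$, and consequently
\begin{equation}\label{local}
\big(x(s',u')-x(s,u)\big)\cdot T(s)=\int_s^{s'}J(\sigma,u')\,T(\sigma)\cdot T(s)\,\D\sigma .
\end{equation}
The cross section is a bounded open set $M\subset\R^n$, and $a:=\sup_{u\in M}|u|$. The channel must not overlap itself:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $x$ is injective on $\R\times M$, and $J\ge J_0$ there for some $J_0>0$.
\end{enumerate}
For $M=(-a,a)$ the bound on $J$ is the condition $a\|\gamma\|_\infty<1$ of \cite{Ex20}; the injectivity is used there implicitly to define the potential. By \eqref{local}, $x$ is a locally bi-Lipschitz map of $\R\times M$ onto an open set $\Omega$. Its Jacobian is $J$, and $\nabla s=J^{-1}T$, $\nabla u_j=N_j$ hold in $\Omega$.

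Only in statements about the discrete or essential spectrum do we need the curve to be asymptotically straight:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $\gamma(s)\to0$ as $|s|\to\infty$, and $|\Gamma(s)-\Gamma(s')|\to\infty$ as $|s-s'|\to\infty$.
\end{enumerate}

The profile is a real function $V\in L^\infty(\R^n)$. We write $h_V:=-\Delta_u-V$ and $\epsilon_0:=\inf\sigma(h_V)$, and suppose that
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $V=0$ outside $M$, and $\epsilon_0<0$.
\end{enumerate}
For a nonzero $V\ge0$ and $d=2,3$ the inequality $\epsilon_0<0$ is automatic. We set $\tilde V(x(s,u)):=V(u)$ in $\Omega$ and $\tilde V:=0$ elsewhere, and study the operator
$$
H_{\Gamma,V}:=-\Delta-\tilde V,\qquad D(H_{\Gamma,V})=H^2(\R^d).
$$

In the plane we also consider the following alternative to (d), which allows for a bias:
\begin{enumerate}
\item[(d$'$)] $d=2$ and $M=(-a,a)$; there are constants $b\in(0,a)$ and $V_\pm\in\R$ such that $V(u)=V_\pm$ for $\pm u>b$; and $\epsilon_0<\min\{-V_+,-V_-\}$.
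\end{enumerate}
In this case the part of $\Omega$ lying over a set of parameters $s$ has area $2a$ times the measure of that set, whence
\begin{equation}\label{length}
\big|\{s:|\Gamma(s)|\le r\}\big|\le\frac{\pi(r+a)^2}{2a}.
\end{equation}
It follows that $\Gamma$ is proper, that is, $|\Gamma(s)|\to\infty$ as $|s|\to\infty$, and that $\Omega$ is the $a$-neighbourhood of $\Gamma$. The complement of the strip $|u|\le b$ has two components $D_\pm$, bounded by the curves $\Lambda_\pm:=x(\cdot,\pm b)$. We define $\tilde V$ in $\Omega$ as before and put $\tilde V:=V_\pm$ in $D_\pm$.

Under either (d) or (d$'$), $\epsilon_0$ is a simple eigenvalue of $h_V$ with a bounded positive eigenfunction $\phi_0\in H^2(\R^n)\cap C^1(\R^n)$. For a straight curve the spectrum of $H_{\Gamma,V}$ is $[\epsilon_0,\infty)$. We work with real functions and denote by $Q$ the quadratic form of $H_{\Gamma,V}-\epsilon_0$. In the coordinates $(s,u)$ its integrand is
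\begin{equation}\label{form}
J^{-1}|\partial_s\psi|^2+J|\nabla_u\psi|^2-J(V+\epsilon_0)\psi^2 .
\end{equation}

\section{The essential spectrum}\label{s:ess}

The following fact is known under stronger hypotheses \cite{Ex20,Ex22,EV24}. We include a proof which does not use derivatives of the curvature.

\begin{proposition}\label{p:ess}
Assume \textup{(a)--(c)}, and either \textup{(d)} or \textup{(d$'$)}. Then $\sigma_\mathrm{ess}(H_{\Gamma,V})=[\epsilon_0,\infty)$.
\end{proposition}
\begin{proof}
Fix $S>a$ and let $P:=(s_0-S,s_0+S)\times\{|u|<S\}$. If $x(s,u)=x(s',u')$ with $(s,u)\in P$ and $|u'|<S$, then $|s-s'|$ is bounded in terms of $S$ by (c). For large $|s_0|$ the integrand in \eqref{local} is then positive, which forces $(s,u)=(s',u')$. Hence $x$ is injective on $P$, and $\tilde V(x(s,u))=V(u)$ holds there. Moreover, $J\to1$ uniformly on $P$ as $|s_0|\to\infty$. By \eqref{form}, for $\psi$ supported in $x(P)$ the value $Q[\psi]$ differs from its nonnegative straight counterpart by $o(1)\|\psi\|_{H^1}^2$. Since $V$ is bounded, we get $Q[\psi]\ge-o(1)\|\psi\|^2$.

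Consider a ball of radius $R$ far from the origin. If it misses $\Omega$, then $-\tilde V>\epsilon_0$ in it. Otherwise we take the nearest point of $\Gamma$ to each of its points and see from (c) that it lies in some $x(P)$, with $S$ depending on $R$ only and $|s_0|$ large. The IMS formula and Persson's theorem \cite[Chap.~3]{CFKS87} now give $\inf\sigma_\mathrm{ess}(H_{\Gamma,V})\ge\epsilon_0-CR^{-2}$ for every $R$.

Conversely, let $\lambda\ge\epsilon_0$ and $\delta>0$. Choose a normalized $\psi_0\in C_0^\infty(\R^d)$ with $\|(-\Delta-V-\lambda)\psi_0\|<\delta$. Shift it along the axis into $P$ and transplant it to $x(P)$. For large $|s_0|$ we obtain a function $\psi$ with $\|\psi\|\ge\frac12$ and $\|(H_{\Gamma,V}-\lambda)\psi\|_{H^{-1}}\le2\delta$. At a point of the resolvent set the resolvent is bounded from $H^{-1}$ to $L^2$, so $\lambda$ must belong to the spectrum. Thus the spectrum contains $[\epsilon_0,\infty)$, and an interval has no isolated points.
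\end{proof}

\section{Birman-Schwinger analysis}\label{s:BS}

In Sections~\ref{s:BS}--\ref{s:main} we assume (d) and $V\ge0$. We put $\kappa:=\sqrt{-\epsilon_0}$ and
$$
\EE[\psi]:=\|\nabla\psi\|^2+\kappa^2\|\psi\|^2,\qquad G:=(-\Delta+\kappa^2)^{-1},\qquad K:=\tilde V^{1/2}G\,\tilde V^{1/2}.
$$
We need only the easy part of the Birman-Schwinger principle. If $H_{\Gamma,V}\ge\epsilon_0$, then $\|\tilde V^{1/2}\psi\|^2\le\EE[\psi]$ for all $\psi\in H^1(\R^d)$, so that $\|\tilde V^{1/2}G^{1/2}\|\le1$. In other words,
\begin{equation}\label{BS}
H_{\Gamma,V}\ge\epsilon_0\quad\Longrightarrow\quad0\le K\le I.
\end{equation}
Instead of estimating the kernel of $K$, we bound it from below by duality. Expanding $\EE[\psi-G\tilde V^{1/2}g]\ge0$ gives
\begin{equation}\label{dual}
(g,Kg)\ge2(\tilde V^{1/2}g,\psi)-\EE[\psi],\qquad g\in L^2(\R^d),\ \psi\in H^1(\R^d).
\end{equation}
Our $\psi$ will be a maximum of supersolutions, and its energy is controlled as follows.

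\begin{lemma}\label{l:max}
Let $A_0=0$, and let $A_1,\dots,A_k\in H^2(\R^d)$ satisfy $m_j:=(-\Delta+\kappa^2)A_j\ge0$. Then
$$
\EE\Big[\max_{0\le j\le k}A_j\Big]\le2\sum_{j=1}^k\big(m_j,(A_j-A_{j-1})_+\big).
$$
\end{lemma}
\begin{proof}
Put $\psi_j:=\max_{i\le j}A_i$ and $w:=(A_j-\psi_{j-1})_+$, so that $\psi_j=\psi_{j-1}+w$. Since $\EE(A_j-\psi_{j-1},w)=\EE[w]$, we have
$$
\EE[\psi_j]-\EE[\psi_{j-1}]=2\EE(A_j,w)-\EE[w]\le2(m_j,w).
$$
It remains to use $w\le(A_j-A_{j-1})_+$ and $m_j\ge0$, and to sum over $j$.
\end{proof}

\section{The straight case}\label{s:straight}

The supersolution that we slide along the curve is built from the straight guide. Write points of $\R^d$ as $(\tau,u)\in\R\times\R^n$, and put $f:=V\phi_0\ge0$, so that $\phi_0=(-\Delta_u+\kappa^2)^{-1}f$. Define
\begin{align}
\Psi(\tau,u)&:=\int_0^\infty\ee^{-\tau^2/4t-\kappa^2t}\,(\ee^{t\Delta_u}f)(u)\,\D t,\label{Psi}\\
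\mu_F(\tau,u)&:=\int_0^\infty\frac1{2t}\,\ee^{-\tau^2/4t-\kappa^2t}\,(\ee^{t\Delta_u}F)(u)\,\D t,\label{mu}
\end{align}
where $F\ge0$ is any bounded function of compact support in $\R^n$. We abbreviate $\mu:=\mu_f$. These functions are nonnegative and even in $\tau$, and $\mu>0$.

\begin{lemma}\label{l:Psi}
\begin{enumerate}[\rm(i)]
\item $\Psi$ is bounded and $\Psi(0,u)=\phi_0(u)$.
\item $\Psi\in H^2(\R^d)$ and $(-\Delta+\kappa^2)\Psi=\mu$.
\item $\tau\mu\in L^2(\R^d)\cap L^\infty(\R^d)$, and
\begin{equation}\label{identity}
\int_{\R^d}|\tau|\,\mu\,\mu_F\,\D\tau\,\D u=\int_{\R^n}\phi_0F\,\D u .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) follows from the heat semigroup representation of the resolvent. Let $\xi$ be the Fourier variable dual to $u$, and let $\omega:=(|\xi|^2+\kappa^2)^{1/2}$. Transforming also in $\tau$, by means of $\int\ee^{-\tau^2/4t-ip\tau}\D\tau=\sqrt{4\pi t}\,\ee^{-tp^2}$, we find that $\Psi$ and $\mu$ become
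$$
\pi(p^2+\omega^2)^{-3/2}\hat f(\xi)\qquad\text{and}\qquad\pi(p^2+\omega^2)^{-1/2}\hat f(\xi),
$$
respectively. Both are square integrable, and (ii) follows.

For the Macdonald function we have $K_0(\omega|\tau|)=\int_0^\infty(2t)^{-1}\ee^{-\tau^2/4t-\omega^2t}\D t$. Hence $\mu\le\|f\|_\infty K_0(\kappa|\tau|)$, and the transform of $\mu_F$ in $u$ alone is $K_0(\omega|\tau|)\hat F(\xi)$. This gives the first part of (iii). Finally, $\int_0^\infty zK_0(z)^2\D z=\frac12$, so by Plancherel's theorem the left-hand side of \eqref{identity} equals $(f,(-\Delta_u+\kappa^2)^{-1}F)=(\phi_0,F)$.
\end{proof}

\section{Existence of bound states}\label{s:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$, assume \textup{(a)}, \textup{(b)} and \textup{(d)}, and let $V\ge0$. If $\Gamma$ is not straight, then
$$
\inf\sigma(H_{\Gamma,V})<\epsilon_0 .
$$
If \textup{(c)} holds in addition, then $H_{\Gamma,V}$ has at least one discrete eigenvalue below $\epsilon_0$.
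\end{theorem}

The core of the proof is an inequality valid for every curve. Denote by $\tilde\phi_0$ the function $x(s,u)\mapsto\phi_0(u)$ on $\Omega$. We regard functions of $s$ as functions on $\Omega$ in the same way.

\begin{proposition}\label{p:key}
Let $0\le\chi\in C_0^\infty(\R)$ and $g:=\tilde V^{1/2}\chi\tilde\phi_0$. Then
\begin{equation}\label{key}
\|g\|^2-(g,Kg)\le\mathcal R[\chi]:=\int_\R\D s\,\chi(s)\int_{\R^d}\mu\,\big(|\dot\chi(s)|\Psi-J_0\chi(s)|\tau|\mu\big)_+\,\D\tau\,\D u .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: sliding.} For a fixed $s$, every $y\in\R^d$ can be written uniquely as $y=x(s,u)+\tau T(s)$. The map $\iota_s:y\mapsto(\tau,u)$ is an isometry. Put $\Psi_s:=\Psi\circ\iota_s$. Since $|y-x(s,v)|^2=\tau^2+|u-v|^2$, definition \eqref{Psi} reads
$$
\Psi_s(y)=\int_0^\infty\!\!\int_M(4\pi t)^{-n/2}\,\ee^{-|y-x(s,v)|^2/4t-\kappa^2t}f(v)\,\D v\,\D t .
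$$
For fixed $y$ and $v$ we have $\partial_s|y-x(s,v)|^2=-2\tau J(s,v)$. Therefore
\begin{equation}\label{deriv}
\partial_s\Psi_s=(\tau\nu_s)\circ\iota_s,\qquad\nu_s:=\mu_{J(s,\cdot)f},\qquad J_0\mu\le\nu_s\le(1+a\|\gamma\|_\infty)\mu .
\end{equation}
Since $\tau\mu$ is bounded, Fubini's theorem justifies the integrated form of this identity. In particular, $s\mapsto\Psi_s(y)$ is Lipschitz. By Lemma~\ref{l:Psi}, the functions $A_s:=\chi(s)\Psi_s$ have derivatives $\partial_sA_s$ bounded in $L^2\cap L^\infty$, uniformly in $s$. Moreover,
$$
m_s:=(-\Delta+\kappa^2)A_s=\chi(s)\,\mu\circ\iota_s\ge0,
$$
and $s\mapsto m_s$ is continuous in $L^2$.

\emph{Step 2: the trial function.} Take a partition $s_0<\dots<s_k$, of mesh $\delta$, of a fixed interval containing $\operatorname{supp}\chi$, and put $\psi:=\max_jA_{s_j}$. We have $A_{s_0}=0$ and
$$
(A_{s_j}-A_{s_{j-1}})_+\le\int_{s_{j-1}}^{s_j}(\partial_sA_s)_+\,\D s .
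$$
Lemma~\ref{l:max} and the continuity of $m_s$ thus yield
\begin{equation}\label{energy}
\limsup_{\delta\to0}\EE[\psi]\le2\int_\R\big(m_s,(\partial_sA_s)_+\big)\,\D s .
\end{equation}
On the other hand, $\psi\ge A_s-C\delta$ everywhere and for every $s$, and $A_s(x(s,u))=\chi(s)\phi_0(u)$. Since $\tilde V^{1/2}g$ is nonnegative and integrable,
\begin{equation}\label{overlap}
\liminf_{\delta\to0}\,(\tilde V^{1/2}g,\psi)\ge\int_{\R\times M}\chi^2V\phi_0^2J\,\D s\,\D u=\|g\|^2 .
\end{equation}

\emph{Step 3: the energy.} We evaluate the scalar product in \eqref{energy} in the variables $(\tau,u)$. By \eqref{deriv}, $\partial_sA_s=\alpha+\beta\operatorname{sgn}\tau$, where $\alpha:=\dot\chi\Psi$ and $\beta:=\chi|\tau|\nu_s\ge0$ are even in $\tau$. We symmetrize in $\tau$ and use the identity
$$
(\alpha+\beta)_++(\alpha-\beta)_+=\alpha+\beta+(|\alpha|-\beta)_+ .
$$
Together with \eqref{identity} for $F=J(s,\cdot)f$, this gives
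$$
2\big(m_s,(\partial_sA_s)_+\big)=\chi\dot\chi\,(\mu,\Psi)+\chi^2\int_MV\phi_0^2J\,\D u+\chi\int_{\R^d}\mu\,(|\alpha|-\beta)_+\,\D\tau\,\D u .
$$
Integrate over $s$. The first term gives zero and the second gives $\|g\|^2$. The third gives at most $\mathcal R[\chi]$, because $\nu_s\ge J_0\mu$. Inserting this bound and \eqref{overlap} into \eqref{dual}, we obtain $(g,Kg)\ge2\|g\|^2-\|g\|^2-\mathcal R[\chi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H_{\Gamma,V}\ge\epsilon_0$. We will show that $\Gamma$ is straight.

Fix a nonnegative even $\chi\in C_0^\infty(\R)$, nonincreasing on $\R_+$, with $\chi(0)=1$. Put $\chi_k(s):=\chi(s/k)$ and $g_k:=\tilde V^{1/2}\chi_k\tilde\phi_0$. Rescaling $s$ we get
$$
\mathcal R[\chi_k]=\int_\R\D s\,\chi\int_{\R^d}\mu\,\big(|\dot\chi|\Psi-kJ_0\chi|\tau|\mu\big)_+\,\D\tau\,\D u .
$$
The integrand tends to zero a.e.\ as $k\to\infty$, and it is dominated by the integrable function $\chi|\dot\chi|\mu\Psi$. Hence $\mathcal R[\chi_k]\to0$. By \eqref{BS} and \eqref{key},
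$$
\|(I-K)g_k\|^2\le(g_k,(I-K)g_k)\to0 .
$$
Let $w$ be the convolution of the bounded function $\tilde V\tilde\phi_0$ with the positive integrable kernel of $G$. Then $w$ is bounded, $w\in H^2_\mathrm{loc}(\R^d)$, and $\Delta w=\kappa^2w-\tilde V\tilde\phi_0$. By monotone convergence $Kg_k\to\tilde V^{1/2}w$ pointwise. Consequently, $w=\tilde\phi_0$ a.e.\ on the set $\Sigma:=\{\tilde V>0\}$.

The gradients $\nabla u_j=N_j$ are locally Lipschitz in $\Omega$, and $\Delta u_j=\gamma_j/J$. Therefore $\tilde\phi_0\in H^2_\mathrm{loc}(\Omega)$ and
$$
\Delta\tilde\phi_0=(\kappa^2-V)\phi_0+J^{-1}\gamma\cdot\nabla\phi_0 .
$$
The gradient of a Sobolev function vanishes a.e.\ on its zero set. Applying this twice to $w-\tilde\phi_0$, we get $\Delta w=\Delta\tilde\phi_0$ a.e.\ on $\Sigma$. This means that
$$
\gamma(s)\cdot\nabla\phi_0(u)=0\qquad\text{for a.e. }(s,u)\text{ with }V(u)>0 .
$$
If $\Gamma$ is not straight, there is thus a nonzero vector $e\in\R^n$ such that $\zeta:=e\cdot\nabla\phi_0\in H^1(\R^n)$ vanishes a.e.\ on $\{V>0\}$. Then $\nabla\zeta$ vanishes a.e.\ there as well. Differentiating the equation $(-\Delta_u+\kappa^2)\phi_0=f$ in the direction $e$ and testing with $\zeta$, we find
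$$
\|\nabla\zeta\|^2+\kappa^2\|\zeta\|^2=-\int_{\R^n}V\phi_0\,e\cdot\nabla\zeta\,\D u=0 .
$$
So $\phi_0$ is constant in the direction $e$, which is impossible for a nonzero $L^2$ function. This proves the first claim. The second follows from Proposition~\ref{p:ess}.
\end{proof}

\section{Sign-changing profiles in the plane}\label{s:plane}

The positivity of $V$ was essential above: it made $\Psi$ a supersolution, and it ensured that enlarging the trial function inside the channel does no harm. In the plane it can be avoided, because the two sides of the channel can be treated separately.

\begin{theorem}\label{thm:plane}
Assume \textup{(a)}, \textup{(b)} and \textup{(d$'$)}. If $\Gamma$ is not straight, then $\inf\sigma(H_{\Gamma,V})<\epsilon_0$. If \textup{(c)} holds in addition, then $\sigma_\mathrm{disc}(H_{\Gamma,V})\ne\emptyset$.
\end{theorem}

Outside the channel we use exponentials of a modified distance function. The plain distance was used for this purpose in \cite{KKK21,EV24}. The next lemma replaces the analysis of its cut locus.

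\begin{lemma}\label{l:side}
Let $\Lambda:\R\to\R^2$ be a proper simple curve, parametrized by its arc length $l$, with a Lipschitz tangent and signed curvature $\gamma_\Lambda$. Let $D$ be the component of its complement lying on its left. Let $\kappa>0$, and let $\eta\ge0$ be a $C^2$ function with $\ddot\eta$ bounded, such that $\chi:=\ee^{-\kappa\eta}\in L^2(\R)$ and
\begin{equation}\label{chord}
|\eta(l)-\eta(l')|\le\tfrac12|\Lambda(l)-\Lambda(l')|\qquad\text{for all }l,l'.
\end{equation}
Then $\rho(y):=\min_l\big(\eta(l)+|y-\Lambda(l)|\big)$ satisfies
\begin{equation}\label{side}
2\kappa^2\int_D\ee^{-2\kappa\rho}\,\D y\le\int_\R\Big[\big(\kappa+\tfrac12\gamma_\Lambda\big)\chi^2+\kappa^{-1}\dot\chi^2\Big]\D l .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $T$ and $N$ refer to $\Lambda$. By \eqref{chord} we have $|\dot\eta|\le\frac12$. Put $\alpha:=\arcsin\dot\eta$ and consider the locally Lipschitz map
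$$
X(l,t):=\Lambda(l)+t\big(\sin\alpha(l)\,T(l)+\cos\alpha(l)\,N(l)\big),\qquad t>0 .
$$
Its Jacobian is $j(l,t)=\cos\alpha+t(\dot\alpha+\gamma_\Lambda)$.

\emph{Step 1: critical points.} For $y\notin\Lambda$ write $\Lambda(l)-y=r(l)(\cos\theta(l),\sin\theta(l))$ with $\theta$ continuous, and put $F:=\eta+r$. This is a $C^1$ function tending to infinity as $|l|\to\infty$, and
$$
\dot F=\sin\alpha-r^{-1}(y-\Lambda)\cdot T,\qquad r^2\dot\theta=(y-\Lambda)\cdot N .
$$
Hence $y=X(l,t)$ holds if and only if $t=r(l)$, $\dot F(l)=0$ and $\dot\theta(l)>0$. We call such points $l$ \emph{left critical}. They form a closed set, because $|r\dot\theta|=\cos\alpha\ge\frac12$ whenever $\dot F=0$. If $T$ is differentiable at a left critical point, then one more differentiation gives
$$
\ddot F(l)=t^{-1}\cos\alpha(l)\,j(l,t).
$$
By the area formula \cite[Chap.~3]{EG92}, for a.e.\ $y$ all the preimages $(l,t)$ are such that $T$ is differentiable at $l$ and $j(l,t)\ne0$. Fix such a $y$; its left critical points are then isolated. We claim that for every regular value $\lambda$ of $F$,
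\begin{equation}\label{count}
\sum_{X(l,t)=y,\ \eta(l)+t<\lambda}\operatorname{sgn}j(l,t)\ \ge\ \one_D(y)\,\one_{\{\rho(y)<\lambda\}} .
\end{equation}

\emph{Step 2: proof of \eqref{count}.} Consider the planar $C^1$ curve $Z(l):=(\theta(l),F(l))$. It is regular, since $\dot\theta=0$ implies $|\dot r|=1$ and so $\dot F\ne0$. It is also simple. Indeed, if $\theta(l)=\theta(l')$ with $l\ne l'$, then $|r(l)-r(l')|=|\Lambda(l)-\Lambda(l')|>0$, and $F(l)\ne F(l')$ by \eqref{chord}.

The set $\{F<\lambda\}$ consists of finitely many intervals $(l_1,l_2)$, with $\dot F(l_1)<0<\dot F(l_2)$. For each of them, the arc of $Z$ and the horizontal segment joining its ends form a Jordan curve. Let $\vartheta$ be the continuous argument of $\dot Z$ on $[l_1,l_2]$ with $\vartheta(l_1)\in(-\pi,0)$. By Hopf's Umlaufsatz \cite{Ho35}, the tangent of a piecewise $C^1$ Jordan curve turns by $\pm2\pi$, the exterior angles at the corners included. Thus $\vartheta(l_2)\in(0,\pi)$ if our Jordan curve is positively oriented, and $\vartheta(l_2)\in(-2\pi,-\pi)$ otherwise. The left critical points are exactly the points where $\vartheta\in2\pi\mathbb Z$, and $\vartheta$ crosses this set upwards or downwards according to the sign of $j$. The interval therefore contributes $1$ to the sum in the first case and $0$ in the second.

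It remains to find one positively oriented arc when $y\in D$ and $\rho(y)<\lambda$. Let $l_*$ minimize $F$. By \eqref{chord}, the segment from $y$ to $\Lambda(l_*)$ contains no other point of $\Lambda$, since such a point would give a smaller value of $F$. The segment thus reaches $\Lambda$ from the left, and it does so transversally because $\dot F(l_*)=0$. Hence $\dot\theta(l_*)>0$. The Jordan curve through $Z(l_*)$ moves to the right at its lowest point, so it is positively oriented.

\emph{Step 3: integration.} By Sard's theorem almost every $\lambda$ is a regular value. We integrate \eqref{count} with respect to $2\kappa\,\ee^{-2\kappa\lambda}\D\lambda\,\D y$ and apply the area formula, noting that $\ee^{-2\kappa(\eta+t)}|j|$ is integrable. This gives
$$
2\kappa^2\int_D\ee^{-2\kappa\rho}\,\D y\le2\kappa^2\int_\R\int_0^\infty\ee^{-2\kappa(\eta+t)}j\,\D t\,\D l=\int_\R\chi^2\Big(\kappa\cos\alpha+\frac{\dot\alpha+\gamma_\Lambda}2\Big)\D l .
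$$
Integration by parts yields $\frac12\int\chi^2\dot\alpha=\kappa\int\chi^2\alpha\sin\alpha$. Finally, for $|\alpha|\le\frac\pi6$ we have
$$
\cos\alpha+\alpha\sin\alpha\le\frac1{\cos\alpha}\le1+\sin^2\alpha=1+\dot\eta^2,
$$
and $\kappa\chi^2\dot\eta^2=\kappa^{-1}\dot\chi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $\kappa_\pm:=\sqrt{-\epsilon_0-V_\pm}$, $\phi_\pm:=\phi_0(\pm b)$ and $J_\pm:=J(\cdot,\pm b)$, so that $\phi_0'(\pm b)=\mp\kappa_\pm\phi_\pm$. Below, $C$ denotes constants independent of the small parameter $\varepsilon>0$.

\emph{Step 1: the cutoff.} Let
$$
\chi(s):=\exp\big(-\varepsilon\ln^2(\ee+|\Gamma(s)|)\big).
$$
By \eqref{length}, every nonincreasing function $\varphi\ge0$ satisfies
$$
\int_\R\varphi(|\Gamma(s)|)\,\D s\le C\varphi(0)+C\int_0^\infty\varphi(r)(\ee+r)\,\D r .
$$
This shows that $\chi\in L^2(\R)$. Since $\ln(\ee+r)/(\ee+r)$ is decreasing, the substitution $t=\ln(\ee+r)$ also gives
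\begin{equation}\label{cutoff}
\|\dot\chi\|^2\le C\varepsilon^2+C\varepsilon^2\int_1^\infty t^2\ee^{-2\varepsilon t^2}\D t\le C\varepsilon^{1/2}.
\end{equation}

\emph{Step 2: outside the strip.} Orient $\Lambda_\pm$ so that $D_\pm$ lies on its left. Its arc length element is $J_\pm\D s$ and its curvature is $\pm\gamma/J_\pm$. Consider two points $y=x(s,\pm b)$ and $y'=x(s',\pm b)$ of the same curve. If $|y-y'|<a-b$, the segment joining them lies in $\Omega$, where $|\nabla s|\le J_0^{-1}$. Thus
\begin{equation}\label{arc}
|s-s'|\le J_0^{-1}|y-y'|\qquad\text{if }|y-y'|<a-b .
\end{equation}
Together with $|\Gamma(s)-\Gamma(s')|\le|y-y'|+2b$, this shows that $|\Gamma(s)-\Gamma(s')|\le C|y-y'|$ in all cases. Hence $\eta_\pm:=-\kappa_\pm^{-1}\ln\chi$, regarded as a function of the arc length of $\Lambda_\pm$, satisfies \eqref{chord} with $C\varepsilon$ in place of $\frac12$. Let $\rho_\pm$ be the corresponding function from Lemma~\ref{l:side}. Then $|\nabla\rho_\pm|\le1$, and for small $\varepsilon$ we have $\rho_\pm=\eta_\pm$ on $\Lambda_\pm$.

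The function $\eta_\pm$ is only Lipschitz, so we mollify it on a scale $\delta\le1$. This changes it by at most $C\varepsilon\delta$ and preserves the bound $|\dot\eta_\pm|\le C\varepsilon$. For small $\varepsilon$ the mollified function satisfies \eqref{chord}: use \eqref{arc} if $|y-y'|<a-b$, and the uniform closeness otherwise. We apply the lemma and let $\delta\to0$. The distance functions converge uniformly and the derivatives converge boundedly a.e., so \eqref{side} holds for $\eta_\pm$ itself.

We now define a locally Lipschitz function $\psi_\varepsilon$ by
$$
\psi_\varepsilon:=\chi(s)\phi_0(u)\quad\text{for }|u|\le b,\qquad\psi_\varepsilon:=\phi_\pm\,\ee^{-\kappa_\pm\rho_\pm}\quad\text{in }D_\pm .
$$
By \eqref{side} it belongs to $H^1(\R^2)$, and the contribution of $D_\pm$ to $Q[\psi_\varepsilon]$ is at most
\begin{equation}\label{outer}
\phi_\pm^2\int_\R\big(\kappa_\pm J_\pm\pm\tfrac12\gamma\big)\chi^2\,\D s+C\|\dot\chi\|^2 .
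\end{equation}

\emph{Step 3: inside the strip.} Integration by parts gives
$$
\int_{-b}^b\big(\phi_0'^2-(V+\epsilon_0)\phi_0^2\big)J\,\D u=-\kappa_+\phi_+^2J_+-\kappa_-\phi_-^2J_--\tfrac12\gamma\,(\phi_+^2-\phi_-^2).
$$
Multiplied by $\chi^2$ and integrated, this cancels the sum of the two integrals \eqref{outer}. By \eqref{form} and \eqref{cutoff} we conclude that $Q[\psi_\varepsilon]\le C\varepsilon^{1/2}$.

Suppose now that $Q\ge0$. Let $\zeta\in C_0^\infty(\R\times(-b,b))$, regarded as a function on $\Omega$. By the Schwarz inequality, $Q(\psi_\varepsilon,\zeta)\to0$ as $\varepsilon\to0$. On the other hand,
$$
Q(\psi_\varepsilon,\zeta)=\int\big(J^{-1}\dot\chi\phi_0\,\partial_s\zeta-\chi\gamma\phi_0'\zeta\big)\,\D s\,\D u\ \longrightarrow\ -\int\gamma\phi_0'\zeta\,\D s\,\D u .
$$
Hence $\gamma(s)\phi_0'(u)=0$ a.e.\ in $\R\times(-b,b)$. As $\phi_0'$ is continuous and $\phi_0'(b)\ne0$, the curve is straight. The last claim again follows from Proposition~\ref{p:ess}.
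\end{proof}

\begin{remark}
The proof of the inequality $\inf\sigma(H_{\Gamma,V})<\epsilon_0$ does not use the boundedness of $V$. It is enough that $V$ is integrable on $(-b,b)$, with the operators defined as form sums. The result therefore contains the eigenvalue case of \cite{EV24} whenever the strip considered there does not touch itself.
\end{remark}

\section{A counterexample in higher dimensions}\label{s:counter}

In the plane each side of the channel can face only itself. In space, a barrier carried by one part of the channel can be placed next to the well of another part, and this may destroy the binding.

\begin{theorem}\label{thm:counter}
For every $d\ge3$ there are a non-straight curve $\Gamma$, straight outside a compact set, a ball $M$ and a sign-changing profile $V$ which satisfy \textup{(a)--(d)} and for which $\sigma(H_{\Gamma,V})=[\epsilon_0,\infty)$.
\end{theorem}
\begin{proof}
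We take $M=\{|u|<a\}$ and put $L:=a^3$, $R:=a/2$ and $m:=60$. All asymptotic symbols refer to $a\to\infty$, and $c$ denotes positive constants independent of $a$.

\emph{Step 1: the profile.} Let $B\subset\R^n$ be the open unit ball. Put $W:=W_0\one_B$, where $W_0$ is a fixed number larger than the lowest Dirichlet eigenvalue of $B$. Then $\epsilon_W:=\inf\sigma(-\Delta_u-W)<0$. With $p:=(a-1,0,\dots,0)$ we set
$$
V(u):=W(u-p)-\one_B(u+p).
$$
The ground state of the well $W$ decays exponentially. Using it as a trial function, we get $\epsilon_0\le\epsilon_W+\OO(\ee^{-ca})$.

Let $B'$ be the ball of radius $\frac12$ centred at $(4,0,\dots,0)$. Let $\epsilon_R$ and $\epsilon_R'$ be the lowest Neumann eigenvalues of $-\Delta-W$ and $-\Delta-W+\one_{B'}$, respectively, in $B_R:=\{|v|<R\}$. Each of them differs by $\OO(\ee^{-cR})$ from the ground state energy of the same operator in $\R^n$, which is negative. To see this, cut off the ground state of either problem near $|v|=R$ and use it as a trial function for the other; by Agmon's estimate both decay exponentially, uniformly in $R$. The two ground state energies in $\R^n$ are different. Hence there is a $c_0\in(0,1)$ such that, for large $a$,
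\begin{equation}\label{neumann}
\epsilon_R\ge\epsilon_0-\OO(\ee^{-ca}),\qquad\epsilon_R'-\epsilon_R\ge c_0 .
\end{equation}
The eigenfunction $\varphi>0$ associated with $\epsilon_R$ is radial and nonincreasing. Indeed, $r^{n-1}\varphi'$ vanishes at $r=0$ and $r=R$, decreases for $r<1$ and increases for $r>1$.

\emph{Step 2: the curve.} The curve lies in $\R^3\subset\R^d$. It runs twice around a large circle, and the two turns wind about each other. Define
$$
\Gamma_*(\theta):=\begin{cases}(\theta,-1,0),&\theta\le0,\\ (\sin\theta,-\cos\theta,0),&0\le\theta\le4\pi,\\ (\theta-4\pi,-1,0),&\theta\ge4\pi.\end{cases}
$$
Let $\nu(\theta):=(\sin\theta,-\cos\theta,0)$ and $e_3:=(0,0,1)$. Fix a smooth function $\beta$ on $[0,2\pi]$, constant near both endpoints, with $\beta(\pi i/m)=\pi i$ for $i=0,\dots,2m$. For $\theta\in[0,2\pi]$ put
$$
z(\theta):=\frac{\beta(\theta)}{2\pi m}\,e_3,\qquad z(\theta+2\pi):=z(\theta)+\sin\beta(\theta)\,\nu(\theta)+\cos\beta(\theta)\,e_3 .
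$$
Near $\theta=0,\,2\pi,\,4\pi$ the function $z$ equals $0,\,e_3,\,2e_3$, respectively, and we extend it by constants to $\R$. Our curve is
$$
\Gamma:=L\,\Gamma_*+(2a+2)\,z,
$$
reparametrized by the arc length. It satisfies (a) and (c), and $\D s/\D\theta=L(1+o(1))$. The curvature obeys $|\gamma|\le2/L$ and vanishes outside the interval $I_\mathrm{c}$ corresponding to $\theta\in[0,4\pi]$. In particular, $J=1+o(1)$ for $|u|\le2a$.

Choose the frame with $N_1=e_3$ on the incoming halfline. Since $|I_\mathrm{c}|=\OO(L)$, $|\dot T|\le2/L$ and $e_3\cdot\dot T=\OO(a/L^2)$, Gronwall's lemma applied to $\dot N_1=-(N_1\cdot\dot T)T$ gives $N_1=e_3+\OO(a/L)$. Thus
\begin{equation}\label{frame}
x(s,(t,0,\dots,0))=\Gamma(s)+te_3+o(1)\qquad\text{for }|t|\le2a .
\end{equation}

Next we show that two points of $\Gamma$ with $\theta'-\theta\ge\frac1{10}$ are at distance at least $2a+1$. If they were closer, then $|\Gamma_*(\theta)-\Gamma_*(\theta')|=\OO(a/L)$, which leaves two possibilities. The first is that $\theta$ and $\theta'$ are $o(1)$-close to two different points of $\{0,2\pi,4\pi\}$; then the heights differ by at least $2a+2$. The second is that $\theta\in[0,2\pi]$ and $\theta'=\theta+2\pi+\OO(a/L)$. Then the component of the difference orthogonal to $\Gamma_*'(\theta)$ has length $2a+2+\OO(a^2/L)$. Both are contradictions.

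For $|\theta-\theta'|\le\frac1{10}$ and $|u'|\le2a$ the integrand in \eqref{local} is positive. It follows that $x$ is injective on $\R\times M$, so (b) holds. In view of \eqref{frame}, $x$ is injective also on $\R\times(p+B_R)$.

\emph{Step 3: the contacts.} Denote by $s_i$ the $2m$ values of the arc length corresponding to
$$
\theta=\frac{2\pi k}m\qquad\text{and}\qquad\theta=2\pi+\frac{(2k-1)\pi}m,\qquad k=1,\dots,m .
$$
At each of them, the point $\Gamma(s_i)+(2a+2)e_3$ also belongs to $\Gamma$. By \eqref{frame}, the axis $x(\cdot,-p)$ of the barrier passes within $o(1)$ of the point $x(s_i,p+(4,0,\dots,0))$. The barrier occupies the unit neighbourhood of its axis. Therefore, with $I_i:=(s_i-\frac12,s_i+\frac12)$, we have for large $a$
\begin{equation}\label{contact}
-\tilde V(x(s,p+v))\ge-W(v)+\sum_i\one_{I_i}(s)\one_{B'}(v),\qquad v\in B_R .
\end{equation}

\emph{Step 4: the lower bound.} In each of the halfspaces $\pm y_1>2L$ the channel is straight and perpendicular to the boundary, so these regions contribute nonnegatively to $Q[\psi]$. Let $I$ be the interval on which $|\Gamma_1|<2L$; its length is at most $20L$. Put $\TT:=x(I\times(p+B_R))$. In the part of the slab $|y_1|<2L$ outside $\TT$ we have $\tilde V\le0$, and the contribution is again nonnegative. It remains to treat $\TT$.

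Write $\psi(x(s,p+v))=\xi(s,v)\varphi(v)$. For a fixed $s$, two integrations by parts give
$$
\int_{B_R}\big(|\nabla_v\psi|^2-(W+\epsilon_R)\psi^2\big)J\,\D v=\int_{B_R}\Big(\varphi^2|\nabla_v\xi|^2J+\big(\varphi^2-\varphi(R)^2\big)\,\xi\,\gamma\cdot\nabla_v\xi\Big)\D v .
$$
Since $J\ge\frac12$ and $0\le\varphi^2-\varphi(R)^2\le\varphi^2$, this is at least $\int(\frac14\varphi^2|\nabla_v\xi|^2-|\gamma|^2\psi^2)\,\D v$. Moreover, by \eqref{neumann},
$$
\int_{B_R}\big(\varphi^2|\nabla_v\xi|^2+\one_{B'}\psi^2\big)\D v\ge c_0\int_{B_R}\psi^2\,\D v .
$$
Using also \eqref{contact} and $J\le2$, we see that the contribution of $\TT$ to $Q[\psi]+(\epsilon_0-\epsilon_R)\|\psi\|^2$ is at least
\begin{equation}\label{onedim}
\int_{B_R}\Big[\frac12\int_I|\partial_s\psi|^2\D s+\frac{c_0}4\sum_i\int_{I_i}\psi^2\D s-\frac4{L^2}\int_{I_\mathrm{c}}\psi^2\D s\Big]\D v .
\end{equation}
On an interval $I'\supset I_i$ of length at most $\ell$ we have the elementary inequality
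\begin{equation}\label{poincare}
\int_{I'}\psi^2\D s\le2\ell\int_{I_i}\psi^2\D s+2\ell^2\int_{I'}|\partial_s\psi|^2\D s .
\end{equation}
Divide $I_\mathrm{c}$ into intervals of length at most $10L/m$, each containing one $I_i$. By \eqref{poincare}, the negative term in \eqref{onedim} is bounded by
$$
\frac{800}{m^2}\int_I|\partial_s\psi|^2\D s+\frac{80}{mL}\sum_i\int_{I_i}\psi^2\D s .
$$
For large $a$ this is at most one half of the positive terms. We apply \eqref{poincare} with $I'=I$ to the other half and find that \eqref{onedim} is at least $cL^{-2}\|\psi\|^2_{L^2(\TT)}$. By \eqref{neumann}, $cL^{-2}=ca^{-6}$ exceeds $\epsilon_0-\epsilon_R$ for large $a$. Hence $Q\ge0$, and Proposition~\ref{p:ess} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} removes the integral conditions from the existence theorems of \cite{Ex20,Ex22}, together with their hypotheses on derivatives of the curvature. Attractive soft waveguides thus bind as universally as hard-wall tubes. We add a few comments on the remaining hypotheses and on questions not settled here.
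\begin{enumerate}[(i)]
\item Without (c) the threshold is still lowered, but the new spectrum need not be discrete. This happens for periodic curves, and also for weakly coupled U-shaped channels \cite{ES24}.
\item Some restriction on the twist is necessary. A local twist of a straight channel with a non-radial profile is repulsive and leads to a Hardy inequality \cite{ES26}. How much twist a given bend can overcome is not addressed by our method.
\item We assumed that $\epsilon_0$ is an isolated eigenvalue of $h_V$. The case of a zero-energy resonance, for which \cite{EV24} gives sufficient conditions in the plane, is not covered. Neither are curves with corners or channels built over surfaces.
\item The last step of both existence proofs is indirect and gives no estimate of the binding energy. It would be interesting to make it quantitative, for instance by letting the source $f$ in \eqref{Psi} depend on the curvature.
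\end{enumerate}

\end{document}
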